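\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\;}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\blocks}{\mathcal{I}}
\newcommand{\val}{\mathcal{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{No-Regret Learning from Single Quantum Copies}
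\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, the minimax regret of a player in a quantum game whose only feedback is one physical copy of the opponents' state per round. For a player with a $d$-dimensional strategy space and a horizon of $T$ rounds, it is $\min\{T,\sqrt{dT}\}$, however many opponents there are and however large their systems. The lower bound covers all quantum learners, including those that forward quantum data without measuring it. The upper bound holds against adaptive opponents. It combines collective measurements with a multiscale form of ``follow the regularized leader'' that tolerates biased estimates. Finally, we show that quantum memory is necessary for this rate: without it, the minimax regret over long horizons is $d\sqrt T$, up to a factor of order $\sqrt{\log d}$.
\end{abstract}

\maketitle

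\section{Introduction}

In a finite game, a player does not need to know the mixed strategies of the others in order to learn. One sample of their actions per round is enough for regret $O(\sqrt{T\log d})$, where $d$ is the number of the player's own actions \cite{CBL06}. The number of opponents is irrelevant, and so is the size of their action sets.

Quantum games admit the same guarantee through matrix multiplicative weights, provided that each player is told their payoff gradient as a matrix of numbers \cite{AK16,JW09,LPSV24}. However, what a quantum opponent produces is a physical system, and a copy of that system does not reveal this matrix. The entries of the gradient are expectations of observables that need not commute, so measuring one of them can erase the others. Recently, Vlatakis-Gkaragkounis and Xiong \cite{VX26} studied learning rules that act physically on copies of an opponent's state, and found obstructions to equilibrium convergence already for qubits. Here we ask what this kind of feedback costs in terms of regret:
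\begin{center}
\itshape
How fast can a player learn from one copy of the opponents' state per round?\\
Does the answer depend on the size of the opponents, or on quantum memory?
\end{center}

Standard tools give two partial answers. Classical shadows \cite{HKP20} yield an unbiased gradient estimate and regret $O(\sqrt{DT\log d})$, where $D$ is the joint dimension of the opponents. With $N$ players of equal dimension, $D=d^{N-1}$ is exponential in $N$. Alternatively, measuring one random coordinate of the gradient per round gives $O(d^{3/2}\sqrt T)$. Up to logarithms, this is the rate of bandit PCA with full-rank gains \cite{KN19,BOS26}, where the learner sees only payoffs; see \cite{LMBB23} for payoff-based learning in quantum games. To our knowledge, the optimal rate was open, and no lower bound beyond the classical one was known.

\para{Our contributions}
We answer both questions up to logarithmic factors. For long horizons, and with these factors suppressed, the worst-case regret is as follows.
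\begin{center}
\begin{tabular}{lll}
\toprule
Feedback per round & Regret & \\
\midrule
The payoff gradient & $\sqrt T$ & \cite{CBL06,AK16}\\
One copy, with quantum memory & $\sqrt{dT}$ & Theorems \ref{thm:upper} and \ref{thm:lower}\\
One copy, without quantum memory & $d\sqrt T$ & Theorem \ref{thm:memory}\\
\bottomrule
\end{tabular}
\end{center}
Thus the size of the opponents is irrelevant, as in finite games, while the dependence on the player's own dimension becomes polynomial. When $D$ is comparable to $d$, our lower bound shows that classical shadows are nearly optimal. When $D$ is much larger, our upper bound improves the polynomial dependence on dimension in both bounds above.

The learner that attains $\sqrt{dT}$ stores its copies and measures them in blocks. The resulting estimates arrive late, and their bias may be as large as their whole error. Our main technical tool, Theorem \ref{thm:multi}, is a classical result that deals with this: regret of order $\sqrt T\log T$ is achievable when sums of gradients over blocks are revealed with \emph{adversarial} errors of the order of the square root of the block length.

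We study information rather than computation throughout. In particular, we do not claim that the collective measurements below have efficient circuits.

\section{Preliminaries}

\para{Notation}
We write $\X$ for the set of $d\times d$ density matrices and $\ip XY=\tr[XY]$ for Hermitian $X,Y$. The Frobenius and operator norms are $\norm\cdot_F$ and $\norm\cdot_{\rm op}$. Logarithms are natural unless indicated otherwise, and measurements have finitely many outcomes. We assume $d,T\ge2$ and set $H=\lceil\log_2T\rceil$.

\para{Quantum games}
Each player of a quantum game sends a register to a referee, who measures all the registers jointly and assigns payoffs in $[-1,1]$ \cite{JW09,LPSV24}. We focus on one player, the \emph{learner}, with Hilbert space $\C^d$, and merge the others into one \emph{opponent} with Hilbert space $\C^D$. The learner's payoff is then described by a Hermitian matrix $U$ on $\C^d\otimes\C^D$ with $\norm U_{\rm op}\le1$. If the two submitted states are $X$ and $S$, the expected payoff is
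\[
\tr[U(X\otimes S)]=\ip X{V(S)},
\qquad\text{where}\qquad
V(S)=\tr_{\C^D}[U(\Id\otimes S)].
\]
The payoff gradient $V(S)$ satisfies $\norm{V(S)}_{\rm op}\le1$, and hence $\norm{V(S)}_F^2\le d$.

\para{Feedback}
The learner knows $U$ and $T$. Round $t=1,\dots,T$ runs as follows.
\begin{enumerate}
\item The learner submits a register. We write $X_t$ for its state, conditioned on all classical data generated so far.
\item The opponent chooses a density matrix $S_t$, as a function of its private randomness and of the matrices $X_1,\dots,X_{t-1}$.
\item The learner receives one fresh copy of $S_t$, separate from the one used by the referee. There is no other feedback.
\end{enumerate}
Between rounds, the learner may apply any quantum operation to everything it holds. We say that it has \emph{no quantum memory} if it measures each copy on arrival and keeps only a classical record. Its measurements and states may depend on that record in any way.

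\para{Regret}
With $V_t=V(S_t)$, the learner's regret is
\[
\Reg(T)=\max_{P\in\X}\sum_{t=1}^T\ip{P-X_t}{V_t},
\]
and the minimax regret is
\[
\val(d,T)=\sup_{D,\,U}\;\inf_{\text{learner}}\;\sup_{\text{opponent}}\;\E\Reg(T).
\]
We write $\val_k(d,T)$ when the learner receives $k$ copies per round, and $\val_{\rm cl}(d,T)$ when it receives one copy and has no quantum memory. All of these are at most $2T$.

\section{Learning dynamics}

\para{Collective gradient estimates}
Our first ingredient is a measurement that estimates a sum of gradients with an error that does not depend on $D$.

\begin{proposition}\label{prop:est}
For every $U$ and $n\ge1$, there is a measurement on $(\C^D)^{\otimes n}$ whose outcome is a Hermitian matrix $\hat G$ such that, on every input $S_1\otimes\dots\otimes S_n$,
\[
\E\Big\lVert\hat G-\sum_{j=1}^nV(S_j)\Big\rVert_F^2\le4dn.
\]
\end{proposition}

The proof, in Appendix \ref{app:est}, is a minimax version of a known Bayesian estimate. Mishra, Lami and Wilde \cite{MLW25} showed that the ``pretty good measurement'' has at most twice the optimal mean squared error. Albarelli, Branford and Rubio \cite{ABR25} showed that the comparison can be made with the best measurement for each coordinate separately. The same measurement is behind recent work on dimension-free shadow tomography \cite{JHL26,GPSTW26}.

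Proposition \ref{prop:est} does not say that $\hat G$ is unbiased, and this is the main obstacle. Suppose the learner updates once every $n$ rounds. Ignoring $d$, the usual analysis charges $\sqrt{nT}$ for the delay and $(T/n)\sqrt n$ for the errors. The best choice of $n$ then gives only $T^{3/4}$.

\para{Regularized learning at multiple scales}
To avoid this loss, we use all block lengths at once. Fix a norm $\norm\cdot$ on Hermitian matrices, with dual norm $\norm\cdot_*$. Let $h\colon\X\to\R$ be continuous and $1$-strongly convex for $\norm\cdot$, with $\max h-\min h\le\Omega$, and put
\[
Q(Y)=\argmax_{X\in\X}\{\ip XY-h(X)\}.
\]
A \emph{block of level $\ell$} is a set $\{i2^\ell+1,\dots,(i+1)2^\ell\}$, where $i\ge0$ is an integer. Let $\blocks$ be the family of blocks contained in $\{1,\dots,T-1\}$. Their levels lie in $\{0,\dots,H-1\}$. Suppose that, at the end of each $I\in\blocks$, the learner obtains an estimate $\hat G_I$ of $G_I=\sum_{t\in I}V_t$.

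At round $t$, the binary expansion of $t-1$ splits $\{1,\dots,t-1\}$ into consecutive blocks $I_1,\dots,I_{r(t)}$ of strictly decreasing length. Given $\eta>0$, the learner plays
\begin{equation}\label{eq:multi}\tag{MRL}
X_t=Q(Y_t),
\qquad
Y_t=\eta\sum_{j=1}^{r(t)}\Big(1+\frac1H\Big)^{j-1}\hat G_{I_j}.
\end{equation}
We call this rule the \emph{multiscale regularized leader}. With exact sums and equal weights, it would be ``follow the regularized leader''. The dyadic decomposition is familiar from private counting \cite{DNPR10,CSS11}, and extra weight on recent feedback is familiar from optimistic methods \cite{RS13}. Here the increasing weights serve to absorb the estimation errors.

\section{Regret minimization}

Our basic guarantee is deterministic and makes no assumption on how the estimates are produced.

\begin{theorem}\label{thm:multi}
For all Hermitian $V_t$ and $\hat G_I$, the rule \eqref{eq:multi} satisfies
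\begin{equation}\label{eq:path}
\Reg(T)\le\frac\Omega\eta+\frac{e\eta}2
\Big[\sum_{t=1}^T\norm{V_t}_*^2+H\sum_{I\in\blocks}\norm{\hat G_I-G_I}_*^2\Big].
\end{equation}
In particular, suppose that $\norm{V_t}_*\le b$ and $\E\norm{\hat G_I-G_I}_*^2\le\sigma^2|I|$ for all $t$ and $I$. Then the choice $\eta^2=2\Omega/[eT(b^2+\sigma^2H^2)]$ gives
\begin{equation}\label{eq:tuned}
\E\Reg(T)\le\sqrt{2e\,\Omega\,T\,(b^2+\sigma^2H^2)}.
\end{equation}
\end{theorem}

The proof, in Appendix \ref{app:multi}, is an induction over blocks that uses the Fenchel coupling as an energy. Replacing an exact sum by its estimate multiplies this energy by at most $1+1/H$, apart from a term that is \emph{quadratic} in the error. Raising the learning rate by the same factor cancels the multiplication. Each round is affected by at most $H$ such increases, so the learning rate never exceeds $e\eta$.

A round belongs to one block of each level, but its copy can be spent only once. We therefore assign each copy to a random level and apply Proposition \ref{prop:est} at the end of each block. This gives our main upper bound, proved in Appendix \ref{app:upper}.

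\begin{theorem}\label{thm:upper}
We have
\[
\val(d,T)\le6\sqrt{dT}\,H^{3/2}.
\]
Moreover, if $k\ge H$, then $\val_k(d,T)\le\sqrt{2e\,(1+8dH^3/k)\,T\log d}$.
\end{theorem}

This learner has a classical description of its own state, so it can prepare the copies that the other players need. Since the guarantee holds against adaptive opponents, all players can use it at once.

\begin{corollary}\label{cor:cce}
Consider an $N$-player game with dimensions $d_i$ and payoff matrices $U_i$, where $\norm{U_i}_{\rm op}\le1$. Suppose that each player runs the one-copy learner of Theorem \ref{thm:upper} and sends one copy of their state to every other player in each round. Then $Z=T^{-1}\sum_t\bigotimes_iX_{i,t}$ satisfies, for every player $i$,
\[
\E\max_{P}\;\tr\big[U_i\,(P\otimes\tr_iZ-Z)\big]\le6\sqrt{d_iH^3/T},
\]
where $P$ ranges over the states of player $i$ and occupies the $i$-th tensor factor.
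\end{corollary}

The left-hand side measures player $i$'s violation of the conditions for a quantum coarse correlated equilibrium \cite{LPSV24}. It falls below $\varepsilon$ after $\tilde O(d_i/\varepsilon^2)$ rounds, for any number of players.

\section{A no-cloning lower bound}

A learner need not estimate anything. It could instead pass the copies it receives, suitably processed, to the referee. For example, if $U$ is the swap operator and the opponent repeats a pure state, then submitting the previous round's copy is optimal from the second round on. Lower bounds for tomography therefore do not by themselves give lower bounds for regret. The next result covers such coherent strategies as well.

\begin{theorem}\label{thm:lower}
For all $k\ge1$,
\[
\val_k(d,T)\ge\frac{\min\{T,\sqrt{dT}\}}{24\sqrt k}.
\]
The bound holds already for $D=d$ and an opponent that repeats one pure state.
\end{theorem}

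In the game that we use, the opponent's state has a small amplitude along a hidden direction, whereas a best response has a constant amplitude along it. Low regret would require amplifying this signal in most rounds. Appendix \ref{app:lower} shows that no quantum channel can do so.

Together with the trivial bound $2T$, Theorems \ref{thm:upper} and \ref{thm:lower} determine $\val(d,T)$ within a factor $O(\log^{3/2}T)$. They also show that, for $T\ge d$, the number of copies per round needed to recover the full-information rate $O(\sqrt{T\log d})$ is $d$, up to logarithmic factors.

\section{Learning without quantum memory}

We finally ask whether the learner has to store its copies. Against adaptive opponents, it does.

\begin{theorem}\label{thm:memory}
We have $\val_{\rm cl}(d,T)\le10\,d\sqrt{T\log d}$. If $T\ge d^4$, then also $\val_{\rm cl}(d,T)\ge d\sqrt T/120$.
\end{theorem}

For the upper bound, an interference experiment estimates one random column of the gradient from each copy. For the lower bound, we use a game whose gradient is encoded in order $d^2$ anticommuting observables. A single-copy measurement reveals little about most of them, as in known separations between learning with and without quantum memory \cite{CCHL21}. The opponent hides a random gradient and keeps subtracting whatever the learner's past play reveals about it. Both proofs are in Appendix \ref{app:memory}.

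\section{Concluding remarks}

Feedback by physical copies preserves one feature of learning in finite games and removes another. The regret still does not depend on the size of the opponents, but it is no longer logarithmic in the size of the learner. Quantum memory decides whether the price is $\sqrt d$ or $d$.

Three questions remain open: whether the factor $\log^{3/2}T$ in Theorem \ref{thm:upper} can be removed, whether its measurements can be implemented efficiently, and how $\val_{\rm cl}(d,T)$ behaves for $T<d^4$.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Collective gradient estimates}\label{app:est}

We begin with the Bayesian estimate of \cite{ABR25}, and include its short proof. Let $\rho_a$ be finitely many states with probabilities $p_a$, and put $\rho=\sum_ap_a\rho_a$. The pretty good measurement has elements $M_a=p_a\rho^{-1/2}\rho_a\rho^{-1/2}$. Inverses are taken on the support of $\rho$, and the measurement is completed arbitrarily on the kernel. The true label $a$ and the outcome $a'$ have joint law
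\[
\pi(a,a')=p_ap_{a'}\tr[\rho_a\rho^{-1/2}\rho_{a'}\rho^{-1/2}],
\]
and both marginals of $\pi$ are equal to $p$.

\begin{lemma}\label{lem:pgm}
For all real numbers $g_a$ and every Hermitian $L$,
\[
\E_\pi(g_a-g_{a'})^2\le2\sum_ap_a\tr[\rho_a(L-g_a\Id)^2].
\]
\end{lemma}

\begin{proof}
Put $Z=\sum_ap_ag_a\rho_a$, which is supported within the support of $\rho$. The left-hand side equals $2\sum_ap_ag_a^2-2\tr[Z\rho^{-1/2}Z\rho^{-1/2}]$. Expanding $\norm{\rho^{-1/4}Z\rho^{-1/4}-\rho^{1/4}L\rho^{1/4}}_F^2\ge0$ and then using Cauchy--Schwarz, we get
\[
\tr[Z\rho^{-1/2}Z\rho^{-1/2}]
\ge2\tr[ZL]-\tr[\rho^{1/2}L\rho^{1/2}L]
\ge2\tr[ZL]-\tr[\rho L^2].
\]
Substituting this bound proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Let $(B_\alpha)$ be a Frobenius-orthonormal basis of the Hermitian $d\times d$ matrices, and write $U=\sum_\alpha B_\alpha\otimes E_\alpha$ with $E_\alpha$ Hermitian. Then
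\begin{equation}\label{eq:squares}
V(S)=\sum_\alpha\tr[SE_\alpha]B_\alpha,
\qquad
\sum_\alpha E_\alpha^2=\tr_{\C^d}[U^2]\preceq d\,\Id.
\end{equation}
For a product state $\tau=S_1\otimes\dots\otimes S_n$, put $G(\tau)=\sum_jV(S_j)$. Let $L_\alpha=\sum_jE_\alpha^{(j)}$, where the superscript indicates the tensor factor. In the state $\tau$, the observable $L_\alpha$ has mean $\ip{B_\alpha}{G(\tau)}$ and variance at most $\sum_j\tr[S_jE_\alpha^2]$. By \eqref{eq:squares}, these variances sum to at most $dn$.

Take any finitely supported prior on product states $\tau_a$. Apply its pretty good measurement and output $G(\tau_{a'})$. This measurement does not depend on $\alpha$. We can therefore apply Lemma \ref{lem:pgm} to each coordinate, with $L=L_\alpha$, and sum to get
\[
\E\norm{G(\tau_{a'})-G(\tau_a)}_F^2\le2dn.
\]

It remains to remove the prior. Fix a finite $\frac12\sqrt{dn}$-net $\mathcal N$ of the range of $G$ in Frobenius norm. After rounding the output to $\mathcal N$, the mean squared error is at most $(\sqrt2+\frac12)^2dn\le4dn$. The measurements with outcomes in $\mathcal N$ form a compact convex set, on which the mean squared error at each $\tau$ is continuous and affine. By the minimax theorem, every finite family of product states admits one such measurement with error at most $4dn$ on all its members. The finite intersection property then gives one measurement that works for all product states.
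\end{proof}

\section{The multiscale regularized leader}\label{app:multi}

Let $h^*(Y)=\max_{X\in\X}\{\ip XY-h(X)\}$. The Fenchel coupling of Mertikopoulos and Sandholm \cite{MS16} is
\[
F(P,Y)=h(P)+h^*(Y)-\ip PY.
\]
By definition, $F(Q(Y),Y)=0$ and $F(P,0)\le\Omega$. We use two standard consequences of strong convexity; for density matrices, see \cite[Lemma A.1 and Proposition A.1]{LMB23}. First, $\nabla h^*=Q$ is $1$-Lipschitz from $\norm\cdot_*$ to $\norm\cdot$. Second,
\begin{equation}\label{eq:fench}
F(P,Y)\ge\tfrac12\norm{Q(Y)-P}^2.
\end{equation}

\begin{lemma}\label{lem:perturb}
For all $P\in\X$, all Hermitian $Y,W$, and all $\delta>0$,
\[
\frac{F(P,Y+W)}{1+\delta}\le F(P,Y)+\frac{\norm W_*^2}{2\delta}.
\]
\end{lemma}

\begin{proof}
The smoothness of $h^*$ gives
\[
F(P,Y+W)\le F(P,Y)+\ip{Q(Y)-P}W+\tfrac12\norm W_*^2.
\]
By Young's inequality and \eqref{eq:fench}, the middle term is at most $\delta F(P,Y)+\norm W_*^2/(2\delta)$. Now divide by $1+\delta$.
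\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Extend the horizon to $2^H$ by setting $V_t=0$ for $t>T$, and set $\hat G_I=G_I$ for blocks outside $\blocks$. This changes neither $X_1,\dots,X_T$ nor the regret. Put
\[
\delta=1/H,\qquad\Delta_I=\hat G_I-G_I,\qquad\eta_t=(1+\delta)^{r(t)}\eta.
\]
Since $r(t)\le H$ for $t\le2^H$, we have $\eta_t\le e\eta$.

Suppose that a block $I$ starts at $t$ and has left and right halves $I'$ and $I''$, the latter starting at $u$. Since $|I|$ divides $t-1$, the decomposition of $\{1,\dots,u-1\}$ is that of $\{1,\dots,t-1\}$ followed by $I'$. Hence
\begin{equation}\label{eq:rec}
Y_u=Y_t+\eta_t\hat G_{I'},\qquad\eta_u=(1+\delta)\eta_t.
\end{equation}
Define costs recursively by
\[
C_{\{t\}}=\frac{\eta_t}2\norm{V_t}_*^2,
\qquad
C_I=C_{I'}+C_{I''}+\frac{\eta_t}{2\delta}\norm{\Delta_{I'}}_*^2,
\]
and write $R_I(P)=\sum_{s\in I}\ip{P-X_s}{V_s}$. We claim that every block $I\subseteq\{1,\dots,2^H\}$ starting at $t$ satisfies
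\begin{equation}\label{eq:claim}
R_I(P)\le\frac{F(P,Y_t)}{\eta_t}+C_I\qquad\text{for all }P\in\X.
\end{equation}
For $I=\{t\}$, this follows from Young's inequality and \eqref{eq:fench}. Suppose now that it holds for $I'$ and $I''$.

\para{Step 1: The left half}
Let $Y^+=Y_t+\eta_tG_{I'}$. By the definition of $F$, the quantity
\[
R_{I'}(P)-\frac{F(P,Y_t)-F(P,Y^+)}{\eta_t}
=\frac{h^*(Y^+)-h^*(Y_t)}{\eta_t}-\sum_{s\in I'}\ip{X_s}{V_s}
\]
does not depend on $P$. At $P=Q(Y^+)$ we have $F(P,Y^+)=0$, so the induction hypothesis bounds this quantity by $C_{I'}$. Therefore, for every $P$,
\begin{equation}\label{eq:left}
R_{I'}(P)\le\frac{F(P,Y_t)-F(P,Y^+)}{\eta_t}+C_{I'}.
\end{equation}

\para{Step 2: The right half}
By \eqref{eq:rec}, $Y_u=Y^++\eta_t\Delta_{I'}$. The induction hypothesis and Lemma \ref{lem:perturb} give
\begin{equation}\label{eq:right}
R_{I''}(P)\le\frac{F(P,Y_u)}{(1+\delta)\eta_t}+C_{I''}
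\le\frac{F(P,Y^+)}{\eta_t}+\frac{\eta_t}{2\delta}\norm{\Delta_{I'}}_*^2+C_{I''}.
\end{equation}
Adding \eqref{eq:left} and \eqref{eq:right} proves \eqref{eq:claim}.

\para{Step 3: The whole horizon}
Apply \eqref{eq:claim} to $I=\{1,\dots,2^H\}$, for which $Y_1=0$ and $\eta_1=\eta$. Each round and each block error contributes at most once to $C_I$, so \eqref{eq:path} follows from $\eta_t\le e\eta$. Blocks of the same level are disjoint, so $\sum_{I\in\blocks}|I|\le HT$. Taking expectations gives
\[
\E\Reg(T)\le\frac\Omega\eta+\frac{e\eta T}2(b^2+\sigma^2H^2),
\]
and the stated choice of $\eta$ yields \eqref{eq:tuned}.
\end{proof}

\section{Regret minimization with quantum memory}\label{app:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
On receiving the copy of $S_t$, the learner draws $\ell_t$ uniformly from $\{0,\dots,H-1\}$ and stores the copy. For a block $I\in\blocks$ of level $\ell$, let $J_I=\{t\in I:\ell_t=\ell\}$. These sets are pairwise disjoint. At the end of $I$, the learner applies the measurement of Proposition \ref{prop:est} to the copies in $J_I$, and lets $\hat G_I$ be $H$ times the outcome. If $J_I$ is empty, it sets $\hat G_I=0$. Then
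\[
\hat G_I-G_I
=\Big(\hat G_I-H\sum_{t\in J_I}V_t\Big)
+\sum_{t\in I}\big(H\mathbf 1\{\ell_t=\ell\}-1\big)V_t.
\]

For the first term, condition on all classical data generated before this measurement, including $J_I$ and the matrices $S_t$. The copies in $J_I$ have not been touched, so their conditional state is $\bigotimes_{t\in J_I}S_t$, even if the opponent is adaptive. The first term therefore has mean squared Frobenius norm at most $4dH^2\E|J_I|=4dH|I|$.

The second term is a sum of martingale differences, because $\ell_t$ is drawn independently after $S_t$ is chosen. Its mean squared Frobenius norm is at most $(H-1)d|I|$. By Minkowski's inequality,
\[
\E\norm{\hat G_I-G_I}_F^2\le9dH|I|.
\]
Run \eqref{eq:multi} with the Frobenius norm and $h(X)=\frac12\norm X_F^2$. We may take $\Omega=\frac12$, $b^2=d$ and $\sigma^2=9dH$ in \eqref{eq:tuned}, which gives
\[
\E\Reg(T)\le\sqrt{e\,dT\,(1+9H^3)}\le6\sqrt{dTH^3}.
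\]

If $k\ge H$, give each level $q=\lfloor k/H\rfloor\ge k/(2H)$ copies from every round. At the end of $I$, measure its $q|I|$ copies and divide the outcome by $q$. Then
\[
\E\norm{\hat G_I-G_I}_{\rm op}^2\le\E\norm{\hat G_I-G_I}_F^2\le\frac{4d|I|}q\le\frac{8dH|I|}k.
\]
Now use $h(X)=\tr[X\log X]$, which is $1$-strongly convex for the trace norm by the quantum Pinsker inequality \cite{Wat18}. The second claim is \eqref{eq:tuned} with $\Omega=\log d$, $b=1$ and $\sigma^2=8dH/k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cce}]
The behavior of the players other than $i$ can be simulated from private randomness and the past matrices $X_{i,s}$. They thus form an admissible opponent, with $S_t=\bigotimes_{j\ne i}X_{j,t}$. By linearity, the maximum in the statement equals player $i$'s regret divided by $T$.
\end{proof}

\section{The no-cloning lower bound}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
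We follow Assouad's hypercube method \cite{Tsy09}, with the learner's output registers in place of an estimator.

\para{Step 1: The game}
Put $n=d-1$. Give both players the basis $\ket0,\dots,\ket n$, and let
\[
U=\sum_{a=1}^n\big(\ket0\bra a\otimes\ket a\bra0+\ket a\bra0\otimes\ket0\bra a\big).
\]
This matrix exchanges $\ket{a,0}$ and $\ket{0,a}$ for $a\ge1$ and annihilates the other basis vectors, so $\norm U_{\rm op}=1$. The opponent draws $z$ uniformly from $\{\pm1\}^n$ and always plays
\[
\psi_z=c\ket0+\frac s{\sqrt n}\sum_{a=1}^nz_a\ket a,
\qquad
s=\sqrt{\frac n{32k(n+T)}},\quad c=\sqrt{1-s^2}.
\]
The gradient is $(sc/\sqrt n)\sum_az_a(\ket0\bra a+\ket a\bra0)$, whose largest eigenvalue is $sc$. The best fixed state thus earns $scT$.

Nothing returns from the referee, so we may regard all submitted registers as kept until the end. The learner is then a channel from $kT$ copies of $\psi_z$ to $T$ registers. Let $\phi_z$ be the image of $\psi_z^{\otimes kT}$ under an isometric dilation of this channel. On the submitted registers, define
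\[
K_a=\sum_{t=1}^T(\ket0\bra a)^{(t)},\qquad A_a=K_a+K_a^\dagger.
\]
The learner's expected total payoff is
\begin{equation}\label{eq:payoff}
\frac{sc}{\sqrt n}\sum_{a=1}^n\E_z\big[z_a\bra{\phi_z}A_a\ket{\phi_z}\big].
\end{equation}

\para{Step 2: A bound on the outputs}
We have $A_a^2\preceq2(K_a^\dagger K_a+K_aK_a^\dagger)$. Expanding the products,
\[
\sum_a(K_a^\dagger K_a+K_aK_a^\dagger)
=\sum_t\Big(n\ket0\bra0+\sum_a\ket a\bra a\Big)^{(t)}+\sum_{t\ne t'}U^{(t,t')},
\]
where the last sum is over ordered pairs. Hence
\begin{equation}\label{eq:outputs}
\sum_aA_a^2\preceq2T(n+T)\,\Id.
\end{equation}

\para{Step 3: Changing one sign}
Let $z'$ be $z$ with its $a$-th sign reversed. Then $\langle\psi_z|\psi_{z'}\rangle=1-2s^2/n$, so Bernoulli's inequality gives
\[
\norm{\phi_z-\phi_{z'}}^2=2-2(1-2s^2/n)^{kT}\le4s^2kT/n.
\]
For all vectors $\phi,\phi'$ and every Hermitian $A$,
\[
\big|\bra\phi A\ket\phi-\bra{\phi'}A\ket{\phi'}\big|
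\le\norm{\phi-\phi'}\,\big(\norm{A\phi}+\norm{A\phi'}\big).
\]
Pairing $z$ with $z'$, we obtain
\[
\E_z\big[z_a\bra{\phi_z}A_a\ket{\phi_z}\big]\le2s\sqrt{kT/n}\;\E_z\norm{A_a\phi_z}.
\]
By \eqref{eq:outputs} and Cauchy--Schwarz, $\sum_a\norm{A_a\phi_z}\le\sqrt{2nT(n+T)}$. The payoff \eqref{eq:payoff} is therefore at most
\[
scT\cdot2s\sqrt{2k(n+T)/n}=scT/2.
\]
So the expected regret is at least $scT/2$. Finally, $c^2\ge31/32$, and $n\ge d/2$ gives $n/(n+T)\ge\frac14\min\{1,d/T\}$. Thus
\[
\frac{scT}2\ge\frac{\sqrt{31}}{128}\cdot\frac{\min\{T,\sqrt{dT}\}}{\sqrt k}
\ge\frac{\min\{T,\sqrt{dT}\}}{24\sqrt k}.\qedhere
\]
\end{proof}

\section{Learning without quantum memory}\label{app:memory}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:memory}]
We construct an unbiased estimate of $V=V(S)$ from one copy of $S$. The matrix $W=U+i\sqrt{\Id-U^2}$ is unitary, and $V_W=\tr_{\C^D}[W(\Id\otimes S)]$ satisfies $V_W+V_W^\dagger=2V$.

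Adjoin a basis vector $\ket\bot$ to $\C^d$. Draw $a$ uniformly from $\{1,\dots,d\}$ and prepare $(\ket\bot+\ket a)/\sqrt2$. Apply the unitary $(\ket\bot\bra\bot\otimes\Id)\oplus W$ to this register and the copy, and then discard the copy. The remaining state $\rho$ has $\rho_{j\bot}=\frac12\bra jV_W\ket a$ for $1\le j\le d$. Measure it with the elements
\[
4^{-d}(\ket\bot+\ket\zeta)(\bra\bot+\bra\zeta),
\qquad
\zeta\in\{1,i,-1,-i\}^d,\quad\ket\zeta=\sum_j\zeta_j\ket j,
\]
which sum to the identity. Averaging over the fourth roots of unity shows that the outcome satisfies $\E[\zeta_j\mid a]=\rho_{j\bot}$, and $\E[\zeta_j\bar\zeta_l\mid a]=\rho_{jl}$ for $j\ne l$. Since $|\zeta_j|=1$, it follows that $\E\ket\zeta\bra\zeta\preceq2\Id$. Hence $\hat V=d(\ket\zeta\bra a+\ket a\bra\zeta)$ satisfies $\E\hat V=V$, $\norm{\hat V}_{\rm op}\le2d^{3/2}$, and
\[
\E\hat V^2\preceq2d^2\,\E\big[\ket\zeta\bra\zeta+d\ket a\bra a\big]\preceq6d^2\,\Id.
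\]

If $T<\frac32d\log d$, the trivial bound $2T$ suffices. Otherwise, let $\eta^2=\log d/(6d^2T)$, so that $3d^{3/2}\eta\le1$, and play $X_t\propto\exp(\eta\sum_{s<t}\hat V_s)$. We use the Golden--Thompson inequality $\tr e^{A+B}\le\tr[e^Ae^B]$, together with $e^B\preceq\Id+B+B^2$ for $\norm B_{\rm op}\le1$. Applied round by round, as in \cite{AK16}, they give
\[
\eta\,\lambda_{\max}\Big(\sum_t\hat V_t\Big)
\le\log d+\sum_t\big(\eta\ip{X_t}{\hat V_t}+\eta^2\ip{X_t}{\hat V_t^2}\big).
\]
Applied to the martingale differences $V_t-\hat V_t$, whose conditional second moments are at most $6d^2\Id$, they also give
\[
\eta\,\E\lambda_{\max}\Big(\sum_t(V_t-\hat V_t)\Big)
\le\log\E\tr\exp\Big(\eta\sum_t(V_t-\hat V_t)\Big)
\le\log d+6\eta^2d^2T.
\]
Since $\E\ip{X_t}{\hat V_t}=\E\ip{X_t}{V_t}$, we conclude that
\[
\E\Reg(T)\le\frac{2\log d}\eta+12\eta d^2T=4\sqrt6\,d\sqrt{T\log d}\le10\,d\sqrt{T\log d}.\qedhere
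\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:memory}]
Put $n=\lfloor d/2\rfloor$ and $m=2n^2$. Norms of real vectors are Euclidean.

\para{Step 1: The game}
Let $c_{ab}$, $1\le a,b\le n$, be the annihilation operators on the fermionic Fock space over $\C^n\otimes\C^n$, which has dimension $D=2^{n^2}$. Define
\[
C=\sum_{a,b}\ket a\bra{n+b}\otimes c_{ab},
\qquad
U=\frac{C+C^\dagger}{\sqrt{2n}}.
\]
We first check that $\norm U_{\rm op}\le1$. The anticommutation relations give, on $\C^n\otimes\C^D$,
\[
CC^\dagger=n\,\Id-\sum_{a,a'}\ket a\bra{a'}\otimes\sum_bc_{a'b}^\dagger c_{ab}.
\]
View the $p$-particle sector as a subspace of $(\C^n\otimes\C^n)^{\otimes p}$. There, the subtracted term is the restriction of $\sum_{j=1}^p\Pi_{0j}$, where $\Pi_{0j}$ swaps the learner's $\C^n$ with the first factor of particle $j$. This sum is a Jucys--Murphy element acting on $(\C^n)^{\otimes(p+1)}$. Its eigenvalues are contents (column index minus row index) of boxes of Young diagrams \cite{OV96}. By Schur--Weyl duality, these diagrams have at most $n$ rows, so the eigenvalues are at least $1-n$. Thus $\norm C_{\rm op}^2\le2n-1$. Since $C$ is an off-diagonal block, $\norm U_{\rm op}\le1$.

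Let $\gamma_1,\dots,\gamma_m$ enumerate the operators $c_{ab}+c_{ab}^\dagger$ and $-i(c_{ab}-c_{ab}^\dagger)$. They are Hermitian and traceless, they anticommute pairwise, and each squares to $\Id$. In terms of these operators,
\[
U=\frac1{2\sqrt n}\sum_{\alpha=1}^mB_\alpha\otimes\gamma_\alpha,
\]
where the $B_\alpha$ are Frobenius-orthonormal Hermitian matrices supported on the two off-diagonal $n\times n$ blocks. For $w\in\R^m$, we have $(\sum_\alpha w_\alpha\gamma_\alpha)^2=\norm w^2\Id$. Hence, if $\norm w\le1$,
\[
S(w)=\frac1D\Big(\Id+\sum_\alpha w_\alpha\gamma_\alpha\Big)
\quad\text{is a state, and}\quad
V(S(w))=\frac1{2\sqrt n}\sum_\alpha w_\alpha B_\alpha.
\]
The matrix $\sum_\alpha w_\alpha B_\alpha$ has rank at most $2n$ and a spectrum symmetric about zero. So, for every $w\in\R^m$,
\begin{equation}\label{eq:top}
\lambda_{\max}\Big(\frac1{2\sqrt n}\sum_\alpha w_\alpha B_\alpha\Big)
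\ge\frac{\norm w}{2\sqrt2\,n}\ge\frac{\norm w}{\sqrt2\,d}.
\end{equation}

\para{Step 2: The opponent}
Fix a learner without quantum memory. The opponent draws $\theta$ uniformly from $\{\pm s\}^m$, where $s^2=m/(32T)$. Then $\norm\theta=\beta:=m/\sqrt{32T}$, and $\beta\le1/4$ because $T\ge d^4$. In round $t$, the opponent plays
\[
S_t=S(\theta-\hat\theta_{t-1}),
\qquad\text{where}\quad
\hat\theta_t=\E[\theta\mid X_1,\dots,X_t],\quad\hat\theta_0=0.
\]
This is a valid recursion, since the joint law of $(\theta,X_1,\dots,X_t)$ is determined by the earlier rounds. We have $\norm{\hat\theta_t}\le\beta$, so $\norm{\theta-\hat\theta_{t-1}}\le1/2$.

\para{Step 3: What the learner finds out}
Let $\Gamma$ be the learner's complete classical record, including its random seed, and let $P_\theta$ be the law of $\Gamma$ given $\theta$. Write $\theta^\alpha$ for $\theta$ with its $\alpha$-th sign reversed.

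The record before round $t$ determines both $\hat\theta_{t-1}$ and the measurement $(M_o)$ used in that round. For $M_o\ne0$, put $q_o=\tr[M_o]/D$ and $v_{o,\alpha}=\tr[M_o\gamma_\alpha]/\tr[M_o]$. Then $\sum_oq_o=1$. Also $\norm{v_o}\le1$, because $\sum_\alpha w_\alpha\gamma_\alpha$ has operator norm $\norm w$. The outcome $o$ has probability
\[
q_o\big(1+\ip{\theta-\hat\theta_{t-1}}{v_o}\big)\ge q_o/2.
\]
Replacing $\theta$ by $\theta^\alpha$ changes this probability by $2sq_o|v_{o,\alpha}|$ in absolute value. The relative entropy between the two outcome laws is at most their $\chi^2$-divergence, and hence at most $8s^2\sum_oq_ov_{o,\alpha}^2$. Summing over $\alpha$ and using the chain rule,
\[
\sum_\alpha\KL(P_\theta\,\|\,P_{\theta^\alpha})\le8s^2T.
\]
The coordinates of $\theta$ are independent and relative entropy is convex. Therefore the mutual information satisfies
\[
\operatorname{I}(\theta_\alpha;\Gamma)\le\operatorname{I}(\theta_\alpha;\Gamma\mid\theta_{-\alpha})
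\le\tfrac12\E\KL(P_\theta\,\|\,P_{\theta^\alpha}).
\]
Pinsker's inequality gives $\E(\E[\theta_\alpha\mid\Gamma])^2\le2s^2\operatorname{I}(\theta_\alpha;\Gamma)$. As the $X_t$ are functions of $\Gamma$, Jensen's inequality now yields, for all $t\le T$,
\begin{equation}\label{eq:learned}
\E\norm{\hat\theta_t}^2\le\E\norm{\E[\theta\mid\Gamma]}^2\le8s^4T=\beta^2/4.
\end{equation}

\para{Step 4: The regret}
By \eqref{eq:top} and \eqref{eq:learned}, the best fixed state earns, in expectation, at least
\[
\frac1{\sqrt2\,d}\,\E\Big\lVert\sum_t(\theta-\hat\theta_{t-1})\Big\rVert\ge\frac{\beta T}{2\sqrt2\,d}.
\]
Let $x_t=(\ip{X_t}{B_\alpha})_\alpha$, so that $\norm{x_t}\le\norm{X_t}_F\le1$. Conditioning on $X_1,\dots,X_t$ shows that the learner's expected total payoff is
\[
\frac1{2\sqrt n}\sum_t\E\ip{x_t}{\hat\theta_t-\hat\theta_{t-1}}
\le\frac12\sqrt{T\,\E\norm{\hat\theta_T}^2}
\le\frac{\beta\sqrt T}4\le\frac{\beta T}{8d}.
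\]
Here we used Cauchy--Schwarz, the orthogonality of martingale increments, \eqref{eq:learned}, and $\sqrt T\ge d^2\ge2d$. Finally, $n\ge d/3$ gives $m\ge2d^2/9$, so
\[
\E\Reg(T)\ge\Big(\frac1{2\sqrt2}-\frac18\Big)\frac2{9\sqrt{32}}\;d\sqrt T\ge\frac{d\sqrt T}{120}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR25} F.~Albarelli, D.~Branford, and J.~Rubio. Measurement incompatibility in Bayesian multiparameter quantum estimation. arXiv:2511.16645, 2025.

\bibitem{AK16} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to semidefinite programs. \emph{Journal of the ACM}, 63(2), 2016.

\bibitem{BOS26} M.~Blanchard, D.~Ostrovskii, and A.~Saha. Bandit PCA with minimax optimal regret. arXiv:2607.10936, 2026.

\bibitem{CBL06} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem{CSS11} T.-H.~H.~Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Transactions on Information and System Security}, 14(3), 2011.

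\bibitem{CCHL21} S.~Chen, J.~Cotler, H.-Y.~Huang, and J.~Li. Exponential separations between learning with and without quantum memory. In \emph{FOCS}, 2021.

\bibitem{DNPR10} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N.~Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.

\bibitem{GPSTW26} S.~Grewal, A.~Pelecanos, J.~Spilecki, E.~Tang, and J.~Wright. Pretty good shadow tomography. arXiv:2610.06781, 2026.

\bibitem{HKP20} H.-Y.~Huang, R.~Kueng, and J.~Preskill. Predicting many properties of a quantum system from very few measurements. \emph{Nature Physics}, 16:1050--1057, 2020.

\bibitem{JW09} R.~Jain and J.~Watrous. Parallel approximation of non-interactive zero-sum quantum games. In \emph{CCC}, 2009.

\bibitem{JHL26} F.~G.~Jeronimo, Q.~Huang, and L.~Liu. Dimension-free polylogarithmic quantum shadow tomography. arXiv:2608.06345, 2026.

\bibitem{KN19} W.~Kot{\l}owski and G.~Neu. Bandit principal component analysis. In \emph{COLT}, 2019.

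\bibitem{LPSV24} W.~Lin, G.~Piliouras, R.~Sim, and A.~Varvitsiotis. No-regret learning and equilibrium computation in quantum games. arXiv:2310.08473, 2023.

\bibitem{LMB23} K.~Lotidis, P.~Mertikopoulos, and N.~Bambos. Learning in quantum games. arXiv:2302.02333, 2023.

\bibitem{LMBB23} K.~Lotidis, P.~Mertikopoulos, N.~Bambos, and J.~Blanchet. Payoff-based learning with matrix multiplicative weights in quantum games. arXiv:2311.02423, 2023.

\bibitem{MS16} P.~Mertikopoulos and W.~H.~Sandholm. Learning in games via reinforcement and regularization. \emph{Mathematics of Operations Research}, 41(4):1297--1324, 2016.

\bibitem{MLW25} H.~K.~Mishra, L.~Lami, and M.~M.~Wilde. Near-optimal performance of square-root measurement for general score functions and quantum ensembles. arXiv:2505.20447, 2025.

\bibitem{OV96} A.~Okounkov and A.~Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Mathematica}, 2(4):581--605, 1996.

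\bibitem{RS13} A.~Rakhlin and K.~Sridharan. Online learning with predictable sequences. In \emph{COLT}, 2013.

\bibitem{Tsy09} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{VX26} E.-V.~Vlatakis-Gkaragkounis and P.~Xiong. Stinespring's dilation, universal-NOT, and limitations of quantum uncoupled learning. arXiv:2611.27251, 2026.

\bibitem{Wat18} J.~Watrous. \emph{The Theory of Quantum Information}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
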